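# Class products in $GU(3,q^2)$ and $SU(3,q^2)$ without character tables

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of main results

### 1.1. Introduction

Given conjugacy classes $c_1,\dots,c_m$ of a group, one asks whether $x_1\cdots x_m=1$ has a solution with $x_i\in c_i$. For the compact group $SU(n)$ the answer is given in [1, 2]. Orevkov [11, Theorems 1.3 and 1.6] treated $GU(3,q^2)$, $GL(3,q)$ and their subgroups $SU$, $SL$. His proof substitutes the generic character tables into Burnside's formula and examines the structure constants for 84 triples of class types. For the smallest fields it relies on the tables of [9].

We prove both theorems without character tables or machine computation. A non-scalar $3\times3$ matrix either has a cyclic vector or differs from a scalar by a matrix of rank one. Accordingly, three propositions replace the 84 formulas. Besides standard facts on these groups and their classes, we use the Chevalley–Warning theorem and, once, a congruence from elementary character theory.

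The proof also shows that Theorem 1.3(b) in the arXiv text of [11] needs a correction: two families of exceptional quadruples in $GU(3,3^2)$ are missing. They are cases (x) and (xi) below. The statements are otherwise those of [11].

Several ideas are borrowed. The congruence is Gow's [6]; see also [7]. The use of a common cyclic vector for two matrices differing in rank one is due to Levelt (see [3]) and appears in [11, Proposition 1.1]. The normal form in §2.2 is a version of Steinberg's cross-section [14]; compare [4]. Products of cyclic classes in $GL(n)$ were studied by Lev [10]. What we need from these sources is proved below.

### 1.2. Conjugacy classes

Let $F=\mathbb F_q$ have characteristic $p$. The group $G$ acts on $V=K^3$ and is one of the following.

* $GL=GL(3,q)$. Here $K=F$ and $\Omega=F^*$.
* $GU=GU(3,q^2)$, the group of the form $\langle x,y\rangle=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$. Here $K=\mathbb F_{q^2}$, $\bar z=z^q$, $N(z)=z\bar z$, $\operatorname{Tr}z=z+\bar z$ and $\Omega=\{z: N(z)=1\}$.

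Conjugacy in $G$, written $\sim$, is determined by the Jordan form [5, 15]. The non-scalar elements fall into seven types.

* $C_2$, $C_3$: a triple eigenvalue, with two Jordan blocks or one, respectively.
* $C_4$, $C_5$: a double eigenvalue, diagonalizable or not, respectively.
* $C_6$, $C_7$, $C_8$: three distinct eigenvalues, of which $3$, $1$, $0$ lie in $\Omega$, respectively.

Multiple eigenvalues always lie in $\Omega$. A *reflection* is an element $R$ with $\operatorname{rk}(R-I)=1$; transvections are included. The reflections of determinant $d\in\Omega$ form one class $\mathcal R_d$. We call the elements of $C_2\cup C_4$ *small*; they are the scalar multiples of reflections. The other non-scalar elements are *regular*: they have a cyclic vector, and their class is determined by the characteristic polynomial.

An element of $GU$ with trace $t$ and determinant $\Delta$ has characteristic polynomial
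$$x^3-tx^2+\Delta\bar t\,x-\Delta. \tag{1}$$
It has no isotropic eigenvector exactly when it lies in $C_6\cup C_8$, and we then call it *anisotropic*. Any other element has eigenvalues $\mu,s,1/\bar\mu$ with $\mu\in K^*$, $s\in\Omega$. In $GL$, anisotropic means lying in $C_8$.

Let $S=\{A\in G:\det A=1\}$. If $3\nmid|\Omega|$, then $G=S\times\Omega$. If $|\Omega|=3r$, then only the classes in $C_3$ split in $S$, each into three [13]. These three are distinguished by the *label*
$$\kappa(A)=\det(v,Av,A^2v)\in K^*/(K^*)^3,\qquad v\text{ a cyclic vector}.$$
The label does not depend on $v$, because the determinant of a polynomial in $A\in C_3$ is a cube. It is unchanged by inversion and by scalar factors. Conjugation by $g\in G$ multiplies it by $\det g$, which takes all three values modulo cubes.

### 1.3. Statement of main results

If $I\in A_1^G\cdots A_m^G$, then
$$\prod_\nu\det A_\nu=1,\qquad \operatorname{rk}(A_j-\mu_jI)\le\sum_{\nu\ne j}\operatorname{rk}(A_\nu-\mu_\nu I)\ \text{ for all } j \text{ whenever }\prod_\nu\mu_\nu=1. \tag{2}$$
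Number the distinct eigenvalues $\lambda_1(A),\lambda_2(A),\dots$ by decreasing multiplicity, with those in $\Omega$ first. Put $\delta_{a_1\dots a_m}=1$ if $\prod_\nu\lambda_{a_\nu}(A_\nu)=1$, and $\delta_{a_1\dots a_m}=0$ otherwise.

A tuple $(A_1,\dots,A_m)$ is *exceptional* if it is one of (i)–(xi), for some order of the matrices and some admissible numbering of the eigenvalues.

| | $G$ | Types | Condition |
|---|---|---|---|
| (i) | $GU$ | (6 or 7, 3 or 5, 2 or 4) | $\delta_{111}=1$ |
| (ii) | $GU$ | (5, 3 or 5, 2 or 4) | $\delta_{211}=1$ |
| (iii) | $GU$ | (6,6,2), (8,8,2) | $\delta_{111}\delta_{221}\delta_{331}=1$ |
| (iv) | $GU$ | (3,2,2), (4,4,2) | none |
| (v) | $GU$ | (5,4,4) | $\delta_{112}\delta_{121}\delta_{211}=1$ |
| (vi) | $GU$ | (3,2,2,2) | $\delta_{1111}=1$ |
| (vii) | $GU$ | (4,4,4,2) | $\delta_{1121}\delta_{1211}\delta_{2111}=1$ |
| (viii) | $GL$ | (8,8,2) | $\delta_{111}=1$ |
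| (ix) | $GL$ | (8,8,3) | $q=2$, $A_1\sim A_2$ |

In the last two cases $G=GU$, $q=3$ and $m=4$. After multiplication by scalars with product $1$, we have $A_\nu\in\mathcal R_{d_\nu}$ for $\nu\le3$, the matrix $Y=A_4^{-1}$ is regular, and one of the following holds.

* (x) $d_1=d_2=d_3=e$, and $Y$ has eigenvalues $\lambda,\lambda,-e$ with $\lambda\ne1$.
* (xi) $(d_1,d_2,d_3)=(1,-1,-1)$, and $Y$ has eigenvalues $1,\pm\sqrt{-1}$.

**Theorem 1.1.** *Let $A_1,\dots,A_m\in G$, $m\ge3$, be non-scalar and satisfy (2).*

(a) *If the tuple is exceptional, then $I\notin A_1^G\cdots A_m^G$.*

(b) *If it is not exceptional and $G\ne GU(3,2^2)$, then $I\in A_1^G\cdots A_m^G$.*

**Remark 1.2.** For $e=1$, case (x) says that an element $Y$ of order 12 in $SU(3,3^2)$ is not a product of three transvections. The character table gives an independent check, which the proof does not use. For a transvection $T$, the characters of degrees $1,6,7,14,21$ contribute
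$$1-\tfrac34+\tfrac{16}{49}-\tfrac{125}{196}+\tfrac3{49}=0$$
to $\sum_\chi\chi(T)^3\chi(Y^{-1})/\chi(1)^2$, and the remaining degrees contribute $0$.

**Theorem 1.3.** *Let $|\Omega|=3r$, and let $A_1,\dots,A_m\in S$, $m\ge 3$, be non-scalar. Consider the following cases, in which $m=3$ and, after reordering, $A_1,A_2\in C_3$.*

* (S1) *$A_3$ is small and $\kappa(A_1)\ne\kappa(A_2)$; if $S=SL$, also $\delta_{111}=0$.*
* (S2) *$S=SL(3,4)$, $A_3\in C_3$, $\kappa(A_1)=\kappa(A_2)\ne\kappa(A_3)$ and $\delta_{111}=1$.*
* (S3) *$S=SL(3,4)$, $A_3\in C_3$, $\kappa(A_1)=\kappa(A_2)=\kappa(A_3)$ and $\delta_{111}=0$.*

(a) *In these cases $I\notin A_1^SA_2^SA_3^S$.*

(b) *In all other cases with $q>2$, if $I\in A_1^G\cdots A_m^G$, then $I\in A_1^S\cdots A_m^S$.*

## 2. Class products in $GU$ and $GL$. Proof of Theorem 1.1

We may permute the classes, invert them all, or multiply them by scalars with product $1$. Existence assertions for $GU$ assume $q\ge3$. The non-existence arguments are valid for $q=2$ as well.

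We use the Chevalley–Warning theorem [12, Ch. I, §2] in the following form. If the degrees of some polynomials over $F$ add up to less than the number of variables, then the number of their common zeros is divisible by $p$.

### 2.1. Triples with at least two small classes

**Proposition 2.1.** *A non-scalar $X\in G$ of determinant $d_1d_2$ lies in $\mathcal R_{d_1}\mathcal R_{d_2}$ exactly in the following cases.*

(a) *$X$ is regular and has eigenvalue $1$. In $GU$ we exclude the case where $d_1=d_2$ and $X$ has eigenvalues $1,d_1,d_1$.*

(b) *$X$ is a reflection. In $GU$ we require that all or none of $d_1,d_2,d_1d_2$ equal $1$.*

(c) *$d_1=d_2\ne1$, and $X$ is small with eigenvalues $1,d_1,d_1$.*

*Proof.* Write $R_i=I+v_i\varphi_i$, where $\varphi_i$ is a linear form with $\varphi_i(v_i)=d_i-1$. In $GU$ the class $\mathcal R_d$ consists of the maps
$$x\mapsto x+c_d\langle x,v\rangle v,\qquad v\ne0,\quad\langle v,v\rangle=h_d. \tag{3}$$
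Here $(c_d,h_d)=(d-1,1)$ for $d\ne1$, while $h_1=0$ and $c_1$ is a fixed nonzero element with $\operatorname{Tr}c_1=0$. In both cases $c_d=-d\bar c_d$.

The product $X=R_1R_2$ has eigenvalue $1$, and
$$\operatorname{tr}X=1+d_1+d_2+n,\qquad n=\varphi_1(v_2)\varphi_2(v_1).$$
In $GU$ we have $n=c_{d_1}c_{d_2}N(\langle v_1,v_2\rangle)$.

If the $v_i$ or the $\varphi_i$ are proportional, then $\operatorname{rk}(X-I)\le1$. In $GL$ we obtain (b) by taking $v_1=v_2$ and independent $\varphi_i$. In $GU$, the reflections with a given line $Kv$, together with $I$, form a group. It consists of $q$ elements of determinant $1$ if $v$ is isotropic, and $\det$ maps it isomorphically onto $\Omega$ otherwise. This gives exactly (b).

If both pairs are independent, then $X-I$ has rank 2 and image $W=Kv_1+Kv_2$. So $X$ is regular unless $X|_W$ is scalar. Since
$$Xv_1=(d_1+n)v_1+\varphi_2(v_1)v_2,\qquad Xv_2=d_2\varphi_1(v_2)v_1+d_2v_2,$$
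this happens exactly when $d_1=d_2$ and $\varphi_1(v_2)=\varphi_2(v_1)=0$, which gives (c). In $GU$ the last condition is equivalent to $n=0$, whence the exclusion in (a).

It remains to obtain the value of $n$ prescribed in (a) with both pairs independent. In $GL$, take $\varphi_1(v_2)=1$ and $\varphi_2(v_1)=n$. This is possible because a nonzero $2\times2$ matrix extends to a $2\times3$ matrix of rank 2.

In $GU$, the polynomial (1) vanishes at $1$, so $n=d_1d_2\bar n$. Hence $n/(c_{d_1}c_{d_2})$ lies in $F$ and is a norm. This provides a Gram matrix for $v_1,v_2$, which is nonzero outside the excluded case. It extends to a nondegenerate Hermitian $3\times3$ matrix, so it is realized by independent vectors of $V$. ∎

Let $m=3$, let $A_2,A_3$ be reflections, and put $X=A_1^{-1}$. By (2), $X$ has eigenvalue $1$. If $X$ is small with multiple eigenvalue $\lambda\ne1$, then (2) also gives $\det A_2=\det A_3=\lambda$, which is case (c). So the only obstructions are the unitary restrictions in (a) and (b). These are (iv) and (v).

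### 2.2. A normal form in $GU$

The upper unitriangular elements of $GU$ form a Sylow $p$-subgroup $U$ of order $q^3$. They are
$$u(y,z)=\begin{pmatrix}1&-\bar y&z\\0&1&y\\0&0&1\end{pmatrix},\qquad N(y)+\operatorname{Tr}z=0 .$$
Let $f$ be the polynomial (1), and let $a\in\Omega$ be arbitrary. Choose $\alpha\in K^*$ with $-a\alpha/\bar\alpha=\Delta$, put $z=(t-a)/\alpha$, and choose any $y$ with $N(y)=-\operatorname{Tr}z$. Set
$$M=\begin{pmatrix}0&0&1/\bar\alpha\\0&a&0\\ \alpha&0&0\end{pmatrix}u(y,z)=\begin{pmatrix}0&0&1/\bar\alpha\\0&a&ay\\ \alpha&-\alpha\bar y&\alpha z\end{pmatrix}\in GU .$$

**Lemma 2.2.** *$M$ has characteristic polynomial $f$, and $f(a)=a^2\alpha N(y)$. If $a$ is a multiple root of $f$, then $\operatorname{rk}(M-aI)=1$. Otherwise $M$ is regular.*

*Proof.* $M$ has trace $t$ and determinant $\Delta$, and expanding $\det(aI-M)$ gives the formula. If $y\neq0$, then $e_1$ is a cyclic vector. If $y=0$, then $M$ is the direct sum of $(a)$ and a non-scalar $2\times2$ block. ∎

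Let $\mu\in K^*$ and $s\in\Omega$. Let $g$ be a second polynomial of the form (1), with trace $t'$ and determinant $\Delta s\mu/\bar\mu$. Build $y'$, $z'$, $M'$ from $g$ with the parameters $sa,\mu\alpha$ in place of $a,\alpha$. Then
$$M^{-1}M'=u(y,z)^{-1}\operatorname{diag}(\mu,s,1/\bar\mu)\,u(y',z'). \tag{4}$$
Thus $M$, $M'$ and $M^{-1}M'$ have prescribed eigenvalues, and $a$ is still free.

### 2.3. Triples with one small class

We say that two matrices *clash* if a simple eigenvalue of one is a multiple eigenvalue of the other.

**Proposition 2.3.** *Regular elements $A,B\in G$ have conjugates whose difference has rank one, with exactly two exceptions: $A\sim B$ is anisotropic, or $G=GU$ and $A,B$ clash.*

Take $A_3$ to be a reflection, $A=A_1$ and $B=A_2^{-1}$. The first exception becomes (iii) and (viii), and the second becomes (i) and (ii).

*Proof.* Let $f,g$ be the characteristic polynomials of $A,B$.

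**The group $GL$.** If $f\ne g$, take the companion matrices. Let $f=g$. If $Av=\lambda v$ with $v\neq 0$, regularity gives a form $\varphi$ with $\varphi(v)=0$ and $\varphi A\ne\lambda\varphi$. For $T=I+v\varphi$, the matrix $TAT^{-1}-A$ has rank one.

Conversely, whenever $\operatorname{rk}(A-B)=1$, there is $v\ne0$ with $v,Av\in\ker(A-B)$. Then
$$Av=Bv,\qquad A^2v=B^2v. \tag{5}$$
If $f=g$ is irreducible, then $v$ is cyclic and (5) forces $A=B$, a contradiction.

**The group $GU$: necessity.** Let $B=AR$ with $R$ as in (3), so that
$$\operatorname{tr}B=\operatorname{tr}A+c_d\langle Av,v\rangle. \tag{6}$$
If $f=g$, then $d=1$ and $\langle v,v\rangle=\langle Av,v\rangle=0$. As $V$ has no totally isotropic plane, $v$ is an isotropic eigenvector of $A$.

Now let $\lambda\in\Omega$ be a simple eigenvalue of $A$, with eigenvector $e$. Then $V=Ke\oplus e^\perp$ and $e^\perp=\operatorname{im}(A-\lambda I)$. Suppose $Bw=\lambda w$ with $w\ne0$, that is,
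$$(A-\lambda I)w=-c_d\langle w,v\rangle Av.$$
Either $\langle w,v\rangle=0$ and $w\in Ke$, or $Av\in e^\perp$. In both cases $v\perp e$. So $Be=\lambda e$ and $B$ preserves $e^\perp$. Since $B$ is regular, $\lambda$ is simple for $B$. By symmetry, there is no clash.

**The group $GU$: sufficiency.** Put $d=\det B/\det A$.

*Case 1: $f$ and $g$ have a common multiple root.* We may assume that their roots are $1,1,s$ and $1,1,s'$. The matrix $\operatorname{diag}(1,s,1)\,u(1,z)-I$ has a $2\times2$ minor equal to $z+s\bar z$. So $\operatorname{diag}(1,s,1)\,u(1,z)$ is regular for all but at most one of the $q\ge3$ solutions of $\operatorname{Tr}z=-1$. If $s\ne s'$, use one $z$ that suits both. If $s=s'$, use two different suitable values of $z$. The difference has rank one.

In the remaining cases, no multiple root of either polynomial is a root of the other.

*Case 2: one of the two, say $A$, is not anisotropic.* Let its eigenvalues be $\mu,s,1/\bar\mu$. Apply (4) to the polynomials $(x-1)^2(x-d)$ and $g$, with $a=1$. By Lemma 2.2, $M$ is a reflection and $M'\sim B$. The matrix $M^{-1}M'$ has characteristic polynomial $f$ and differs from $M'$ in rank one. It is regular, because a two-dimensional eigenspace would give a multiple root of $f$ that is a root of $g$.

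*Case 3: both are anisotropic and $f\ne g$.* Put $k=(\operatorname{tr}B-\operatorname{tr}A)/c_d$. The conditions
$$\langle v,v\rangle=h_dw^2,\qquad\langle Av,v\rangle=kw^2\qquad(v\in V,\ w\in F)$$
are three homogeneous quadratic equations over $F$ in seven variables. By Chevalley–Warning they have a nonzero solution. We have $w\ne0$, since $A$ has no isotropic eigenvector, so we may take $w=1$. Then $v\ne0$, since $f\ne g$ means $(h_d,k)\ne(0,0)$. By (1) and (6), the reflection (3) satisfies $AR\sim B$. ∎

### 2.4. Triples of regular classes

**Proposition 2.4.** *Let $A_1,A_2,A_3$ be regular, with $\det A_1A_2A_3=1$. Then $I\in A_1^GA_2^GA_3^G$ if and only if (ix) does not hold.*

*Proof.* We write the equation as $AC=B$, where any of the three classes may play the role of $C$. Let $f,g$ be the characteristic polynomials of $A,B$, and let $t,t'$ be their traces.

**Case 1: $G=GU$, and $C$ is not anisotropic.** Apply (4), where $\mu,s,1/\bar\mu$ are the eigenvalues of $C$. Put $h(x)=f(x)g(sx)$. If $a$ is a multiple root of neither factor, then $M\sim A$ and $M'\sim B$. This excludes at most two values of $a$, so the case $C\in C_7$ is settled.

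Let $C\in C_3\cup C_5$, and scale so that $\mu=1$. We need in addition $\operatorname{rk}(M'-M)=2$. Using $N(y)=-\operatorname{Tr}z$ and $N(y')=-\operatorname{Tr}z'$, we find that the lower right $2\times 2$ minor of $M'-M$ is
$$a\alpha\big[(s-1)(z'-z)+(sy'-y)(\bar y'-\bar y)\big]=-a\alpha(\zeta+s\bar\zeta),\qquad\zeta=\bar z+z'+y\bar y'.$$
If $h(a)\ne0$, then $yy'\ne0$. The $q+1$ choices of $y$ give distinct values of $\zeta$, and only $q$ elements satisfy $\zeta+s\bar\zeta=0$. So some choice works.

If $h(a)=0$, then $yy'=0$. Substituting $z$ and $z'$ gives $a^2\alpha(\zeta+s\bar\zeta)=P(a)$, where
$$P(x)=-2sx^3+s\sigma x^2-\Delta\bar\sigma x+2\Delta,\qquad\sigma=t+t'/s .$$
Note that $\sigma$ is the sum of the six roots of $h$.

Suppose that no $a\in\Omega$ works. Then every $a\in\Omega$ is a root of $h$ and a multiple root of $hP$. Recall that the elements of $\Omega$ add up to $0$.

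* If $q=3$, the nine roots of $hP$ add up to $\sigma+\sigma/2=0$. Eight of them are the elements of $\Omega$ taken twice, so the ninth is $0$. But $h(0)P(0)\ne0$.
* If $q\ge4$, then $2(q+1)>9$ forces $P=0$, so $p=2$ and $\sigma=0$. As $q+1\le\deg h=6$, we have $q=4$. Five roots of $h$ are the elements of $\Omega$, so the sixth is $0$. But $h(0)\ne0$.

**Case 2: $G=GU$, and all three classes are anisotropic.** We follow Gow [6]. By Burnside's formula, it suffices to show that
$$\Sigma=\sum_{\chi\in\operatorname{Irr}G}\frac{|G|}{\chi(1)}\,\chi(A_1)\chi(A_2)\chi(A_3)\ne0 .$$
The numbers $|G|/\chi(1)$ are integers. Modulo $p$, in the ring of algebraic integers, only the $\chi$ with $q^3\mid\chi(1)$ contribute. Such a $\chi$ vanishes on elements of order divisible by $p$ [8, Theorem 8.17], so $U$ has a nonzero fixed vector in its representation.

Let $H$ be the stabilizer of $Ke_1$, and let $\pi=\operatorname{Ind}_H^G1$. This is the character of the doubly transitive action on the $q^3+1$ isotropic lines. As $H/U$ is abelian, $\chi$ occurs in $\operatorname{Ind}_H^G\theta$ for some linear $\theta$. Comparing degrees gives $\operatorname{Ind}_H^G\theta=\chi+\psi$ with $\psi$ linear. By reciprocity $\psi|_H=\theta$, so $\chi=\psi(\pi-1)$.

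Since $[G,G]=S$, there are $q+1$ linear characters, all factoring through $\det$. The number $k$ of distinct characters $\psi(\pi-1)$ therefore divides $q+1$. As $\pi(A_\nu)=0$, we get
$$\Sigma\equiv-k|G|/q^3\not\equiv0\pmod p.$$

**Case 3: $G=GL$, and $C$ has an eigenvalue in $F$.** If possible, choose such a $C$ outside $C_3$. Scale so that $1$ is an eigenvalue of $C$, simple unless $C\in C_3$. Then $C$ acts as a non-scalar matrix on an invariant plane, and as $1$ on the quotient. For any $c\ne0$, this $2\times 2$ matrix is similar to one with second column $(c,1)$. With it as the upper left block, put
$$A=\begin{pmatrix}0&0&*\\1&0&*\\0&1&t\end{pmatrix},\qquad C'=\begin{pmatrix}*&c&b_1\\ *&1&b_2\\0&0&1\end{pmatrix},$$
where $A$ is the companion matrix of $f$.

The matrix $AC'$ has the cyclic vector $C'^{-1}e_1$ and trace $t+c+b_2$. The sum of its principal $2\times2$ minors is $-b_1$ plus terms free of $b_1$. So $AC'\sim B$ for suitable $b_1,b_2$. Moreover $C'\sim C$, unless $C\in C_3$ and $b_2=t'-t-c=0$.

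A suitable $c$ exists unless $q=2$ and $t\ne t'$. Passing to inverses, we are also done unless $\operatorname{tr}A^{-1}\ne\operatorname{tr}B^{-1}$. By the choice of $C$, the polynomials $f,g$ are then among $(x+1)^3$, $x^3+x+1$ and $x^3+x^2+1$. Only the last two differ in both middle coefficients, and this pair is case (ix).

In case (ix) there is no solution. In $GL(3,2)\cong PSL(2,7)$, two conjugate elements of order 7 lift to conjugate unipotent matrices of $SL(2,7)$. Their product has trace of the form $2-b^2\in\{0,1,\pm2\}$, whereas elements of order 4 lift to matrices of trace $\pm3$.

**Case 4: $G=GL$, and all three classes lie in $C_8$.** Let $\sigma_k$ denote the $k$-th elementary symmetric function of the eigenvalues. For a $3\times3$ matrix $X$ over $F$ and $w\in F$, consider the equations
$$\sigma_k(X)=\sigma_k(C)w^k\quad(k=1,2,3),\qquad\sigma_k(AX)=\sigma_k(B)w^k\quad(k=1,2).$$
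Their degrees add up to 9 and there are 10 variables, so $p$ divides the number of solutions.

For $w=0$ the equations say that $X$ and $AX$ are nilpotent. The solutions of rank one are $X=v\varphi$ with $\varphi(v)=\varphi(Av)=0$, and there are $q^3-1$ of them.

For $X$ of rank two with kernel $Fv$, the conditions $\sigma_2(X)=\sigma_2(AX)=0$ mean that $v,A^{-1}v\in\operatorname{im}X$. So in the basis $v,A^{-1}v,Av$, the solutions are the strictly upper triangular matrices with $X_{12}X_{23}\ne0$ and $X_{13}=\operatorname{tr}AX=0$.

Including $X=0$, the number of solutions with $w=0$ is
$$q^3+(q^2+q+1)(q-1)^2\equiv1\pmod p.$$
Hence there is a solution with $w\ne0$, and we may take $w=1$. Then $X\sim C$ and $AX\sim B$. ∎

This proves Theorem 1.1 for $m=3$.

### 2.5. End of the proof (the case $m\ge4$)

**Lemma 2.5.** *The product of two non-scalar classes contains a regular element outside $C_3$.*

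*Proof.* We apply the three propositions. In $GL$, take an element of $C_7$; its determinant and its eigenvalue in $F$ can be prescribed freely.

In $GU$, each determinant is shared by at least $(q^2-q-2)/3>1$ classes of $C_8$. If one factor is regular, at most one of them is missing from the product.

For two unitary reflections put $d=d_1d_2$. There are $q$ polynomials $Q=x^2-cx+d$ with $c=d\bar c$, and they are pairwise coprime. Let $X_Q$ be regular with characteristic polynomial $(x-1)Q$. By Proposition 2.1, the regular classes in $\mathcal R_{d_1}\mathcal R_{d_2}$ are those of
$$\text{all the }X_Q,\ \text{ except }Q=(x-d_1)^2\text{ when }d_1=d_2. \tag{7}$$
There are at least $q-1\ge2$ of them, and at most one lies in $C_3$. ∎

**The group $GL$.** By Lemma 2.5 it suffices to treat $m=4$. We need $X\in A_1^GA_2^G$ with $X^{-1}\in A_3^GA_4^G$. Take $X$ regular with the right determinant. For each of the two pairs that consists of small classes, give $X$ the eigenvalue required by Proposition 2.1(a). For $q>2$ we can do this with all eigenvalues in $F$. For $q=2$ we take $X\in C_7$. Neither (viii) nor (ix) arises.

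From now on $G=GU$. If two classes are regular, Lemma 2.5 gives a regular element in the product of the others, and Proposition 2.4 applies. For $m=4$ two cases remain.

**Four small classes.** We ask whether $\lambda I\in\mathcal R_{d_1}\cdots\mathcal R_{d_4}$, where $d_1d_2d_3d_4=\lambda^3$. So we need $X\in\mathcal R_{d_1}\mathcal R_{d_2}$ with $\lambda X^{-1}\in\mathcal R_{d_3}\mathcal R_{d_4}$. If $\lambda=1$, each condition excludes at most one of the $q\ge3$ classes $X_Q$.

If $\lambda\ne1$, then $X$ must have eigenvalues $1,\lambda,d_1d_2/\lambda$. The regular such $X$ works unless $d_1=d_2=\lambda$ or $d_3=d_4=\lambda$. Reordering avoids this, unless the $d_\nu$ are $\lambda,\lambda,\lambda,1$, which is case (vii). In that case $X$ would have to be small, but $\mathcal R_\lambda\mathcal R_1$ contains no small element.

**Three small classes and one regular class.** We ask whether a regular $Y$ of determinant $d_1d_2d_3$ lies in $\mathcal R_{d_1}\mathcal R_{d_2}\mathcal R_{d_3}$. Order the factors so that $d_1\ne d_2$, unless all three are equal. Call $Q$ *bad* if $Y\notin X_Q^G\mathcal R_{d_3}$. By Proposition 2.3, this means that $X_Q$ and $Y$ clash, or that $X_Q\sim Y$ is anisotropic. We are done unless every $Q$ allowed by (7) is bad, so suppose that this is the case.

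If $1$ is a multiple eigenvalue of $Y$, then $Q=(x-1)(x-d)$ is not bad. So it is excluded in (7). Hence all $d_\nu=1$ and $Y$ is unipotent, which is (vi).

Otherwise every bad $Q$ vanishes at an eigenvalue of $Y$, so at most three $Q$ are bad. If three are bad, then $Y$ has three distinct eigenvalues, one for each bad $Q$. Then $X_Q\not\sim Y$, so each eigenvalue is multiple for the corresponding $X_Q$. Thus $Y$ has the distinct eigenvalues $1,\pm\sqrt d$, where $\sqrt d\in\Omega$. In particular $d\ne1$ and $d_3=-1$.

* Let $d_1\ne d_2$. Then all $q$ polynomials are bad, so $q=3$ and $d=d_3=-1$. Hence $\{d_1,d_2\}=\{1,-1\}$, and we have (xi).
* Let all $d_\nu=e$. Then three bad $Q$ are impossible. So $q=3$, and both $(x+e)^2$ and $x^2+e^2$ are bad. Thus $Y$ has eigenvalues $-e$ and $\lambda$ with $\lambda^2=-e^2$. By the determinant, the third eigenvalue is also $\lambda$, and we have (x).

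Conversely, in cases (vi), (x) and (xi), every $X_Q$ allowed by (7) clashes with $Y$. A scalar $X$ is useless because $Y$ is regular. If $X\in\mathcal R_{d_1}\mathcal R_{d_2}$ is small, then $Y\notin X^G\mathcal R_{d_3}$ by Proposition 2.1:

* In (vi), $X\in\mathcal R_1$, and $Y\notin\mathcal R_1\mathcal R_1$.
* In (x), the multiple eigenvalue of $X$ is $e$ or $1$, the latter only if $e\ne-1$. It is not an eigenvalue of $Y$.
* In (xi), there is no such $X$.

**Five or more classes.** By merging pairs with Lemma 2.5 we reach at least four classes, two of them regular, unless $m=5$ and all the classes are small. In that case $A_4^GA_5^G$ contains at least two regular classes. At most one of them forms an exceptional quadruple with $A_1,A_2,A_3$, unless $q=3$ and $d_1=d_2=d_3=\pm1$.

If this happens for every ordering, all five $d_\nu$ equal the same $e=\pm1$. Then $Q=x^2+1$ gives an element of $C_6$ in $A_4^GA_5^G$, and the resulting quadruple is not exceptional. Theorem 1.1 is proved. ∎

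## 3. Class products in $SU$ and $SL$. Proof of Theorem 1.3

### 3.1. Reductions

Conjugating a solution by $G$ multiplies all labels by an arbitrary common factor. So only ratios of labels matter, and we may assume that $A_1,A_2\in C_3$.

It suffices to treat $m=3$. Indeed, that case and Lemma 2.5 show that for $m\ge4$ the product $A_3^S\cdots A_m^S$ contains a regular $X\notin C_3$. Proposition 2.4 and the case $m=3$ then give $I\in A_1^SA_2^SX^S$.

An upper unitriangular matrix with superdiagonal $(b,y)$, $by\ne0$, has label $b/y$. In the unitary case $F^*$ consists of cubes, so $\kappa(u(y,z))=y$. In both cases the superdiagonals form a plane over $F$, in which each label occupies $r$ lines through the origin.

### 3.2. The case where $A_3$ is small

A solution gives scalar multiples $A,B$ of conjugates of $A_1,A_2^{-1}$ with $\operatorname{rk}(A-B)=1$. Take $v$ as in (5). If $v$ is cyclic, the labels are equal.

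Otherwise $A$ and $B$ agree on a nonzero invariant subspace. So they share an eigenvector and its eigenvalue, and $\delta_{111}=1$. In $SU$ we may then assume that $A=u(y,z)$ and $B=u(y',z')$. Rank one forces $y=y'$, so the labels are again equal. In $SL$ with $\delta_{111}=1$, every ratio of labels is realized by two unitriangular matrices that differ only in the first row.

This settles (a) and (b) for small $A_3$. From now on $A_3$ is regular and $q>2$. After scaling, the equation is $AC=B$, where $A,C$ are regular unipotent and $B$ is regular with trace $t$.

### 3.3. The case where $B$ is unipotent

Superdiagonals add under multiplication. So we need three nonzero vectors with sum zero and with prescribed labels. If the labels are all equal, take the vectors on one line. Otherwise take them on three distinct lines. This is possible unless $r=1$ and exactly two labels coincide, which is (S2).

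### 3.4. The group $SU$, with $B$ not unipotent

Apply (4) with $f=(x-1)^3$ and $\mu=s=1$, where $g$ is the characteristic polynomial of $B$. Take $a\in\Omega\setminus\{1\}$, not a multiple root of $g$. By Lemma 2.2, $\rho=y'/y$ can be any element with
$$N(\rho)=g(a)/(a-1)^3. \tag{8}$$
We have $\det(e_1,Me_1,M^2e_1)=N(\alpha)y$. So for $\rho\ne1$ the matrices $A=M$ and $C=M^{-1}M'$ have labels $y$ and $(\rho-1)y$. If $B=M'$ lies in $C_3$, its label is $\rho y$.

*Let $B\in C_3$, with eigenvalue $\varepsilon\ne1$.* As $a$ varies, $(a-\varepsilon)/(a-1)$ runs over $\varepsilon^2F^*$, so its cube runs over $F^*$. Hence $\rho\ne0,1$ is arbitrary, and the argument of §3.3 gives all triples of labels.

*Let $B\notin C_3$ and $t\notin F$.* For $a=(\bar t-3)/(t-3)$, equation (8) reads $N(\rho)=1$. Then $\rho-1$ meets $q$ of the $q+1$ lines. Since $r\ge2$, it takes every label.

*Let $B\notin C_3$ and $t\in F$.* Then $t\ne3$, and only $-1$ can be a multiple root of $g$. Put $\xi=1/(a-1)$. Every $\xi\notin F$ with $\operatorname{Tr}\xi=-1$ is allowed, and (8) reads $N(\rho)=1+(t-3)N(\xi)$.

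Choose $\eta$ with the desired label and with
$$E(\eta):=(t-3)N(\eta)+(\operatorname{Tr}\eta)^2\ne0.$$
For the trivial label, take $\operatorname{Tr}\eta=0$. For another label, $E$ vanishes on at most one of its $r\ge2$ lines. Indeed, $E$ vanishes on at most two lines in all, and conjugation preserves $E$ and inverts labels.

Put $\rho=1-\eta/\operatorname{Tr}w$ and $\xi=-w/\operatorname{Tr}w$. Equation (8) becomes
$$N\big((t-3)w+\operatorname{Tr}\eta\big)=E(\eta).$$
It has $q+1\ge6$ solutions $w$. At most four of them satisfy $w\in F$ or $\operatorname{Tr}w=0$, and any other solution works.

### 3.5. The group $SL$

The characteristic polynomial of $B$ is determined by $t$ and $t^*=\operatorname{tr}B^{-1}$. For $xy\ne0$ put
$$C=\begin{pmatrix}1&1&\zeta\\0&1&1\\0&0&1\end{pmatrix},\qquad A'=\begin{pmatrix}1&0&0\\x&1&0\\xy\eta&y&1\end{pmatrix},\qquad A''=\begin{pmatrix}1&0&0\\z&1&x\\y&0&1\end{pmatrix}.$$
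Their labels are $1$, $y/x$ and $x/y$. For $B=A'C$, multiplication gives
$$\begin{gathered}t-3=x+y+xy\zeta\eta,\qquad t^*-3=x+y+xy(1-\zeta)(1-\eta),\\ \det(e_1,Be_1,B^2e_1)=x^2y\,\big(1+y\eta(1-\eta)\big).\end{gathered} \tag{9}$$
For $B=A''C$ it gives
$$t-3=z+\zeta y,\qquad t-t^*=y(1+x),\qquad\det(B^{-1}e_2,e_2,Be_2)=-y. \tag{10}$$

**Existence for $B$ not unipotent.** After inverting if necessary, $t\ne3$. With $\eta=0$, we can solve (9) for any ratio $y/x\ne0,-1$. The resulting $B$ is regular, and $\kappa(B)=\kappa(A')$ if $B\in C_3$. Up to permuting three classes in $C_3$, this leaves only (S3) and the following two cases.

*Let $q=4$, $B\notin C_3$ and $\kappa(A)=\kappa(C)$.* With $x=y$, formula (9) becomes
$$(t-3,\ t^*-3)=x^2\big(\zeta\eta,\ (1+\zeta)(1+\eta)\big). \tag{11}$$
The right side takes every nonzero value in $F^2$: use $\zeta=\eta\in\{0,1\}$, or $\zeta,\eta\notin\{0,1\}$, where it equals $x^2(\zeta\eta,(\zeta\eta)^2)$. The product lies in the required class, since $SL(3,4)$ does not meet $C_4\cup C_5$.

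*Let $B\in C_3$ have eigenvalue $\varepsilon\ne1$, and let the three labels be distinct.* For $q=4$, take $x=\varepsilon$ and $y=\zeta=\eta=\varepsilon^2$ in (9). The labels are $1,\varepsilon,\varepsilon^2$.

For $q>4$, the $(q+2)/3>\sqrt q$ cubes in $F$ do not form a subfield. So there is a nonzero cube $x$ such that $1+x$ is not a cube. As $t-t^*=(\varepsilon^2-\varepsilon)^3$, solving (10) gives a non-cube $y$. The labels are $1,y^{-1},y$.

**Non-existence in (S2) and (S3).** Let $q=4$ and $\kappa(A)=\kappa(C)$, and let $B=AC\in C_3$ have eigenvalue $\varepsilon$. We must show that $\kappa(B)=\kappa(C)$ if and only if $\varepsilon=1$. Each of $A,C$ has exactly one invariant line and one invariant plane.

Suppose that they share the line or the plane. Then $\varepsilon=1$. Two unipotent $2\times2$ matrices with unipotent product have a common eigenvector, so $A$ and $C$ are simultaneously triangular. Their superdiagonals are proportional because $r=1$. Hence $\kappa(B)=\kappa(C)$.

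Suppose that they share neither. If the line of one lies in the plane of the other, then up to conjugation and exchange the pair is $(A'',C)$, with $x=y$. By (10), $\kappa(B)=1$ if and only if $t=t^*$, that is, $\varepsilon=1$.

Otherwise the pair is conjugate to $(A',C)$, again with $x=y$. If $\varepsilon=1$, then (11) gives $\eta\in\{0,1\}$, and $\kappa(B)=1$ by (9). If $\varepsilon\ne1$, then (11) gives $x=1$ and $\zeta=\eta=\varepsilon$. All rows of $B-\varepsilon I$ are then multiples of $(1,\varepsilon,\varepsilon^2)$, contrary to $B\in C_3$. Theorem 1.3 is proved. ∎

## References

1. S. Agnihotri, C. Woodward, *Eigenvalues of products of unitary matrices and quantum Schubert calculus*, Math. Res. Lett. 5 (1998), 817–836.
2. P. Belkale, *Local systems on $\mathbb P^1-S$ for $S$ a finite set*, Compos. Math. 129 (2001), 67–86.
3. F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989), 325–354.
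4. E. W. Ellers, N. Gordeev, *Intersection of conjugacy classes with Bruhat cells in Chevalley groups*, Pacific J. Math. 214 (2004), 245–261.
5. V. Ennola, *On the conjugacy classes of the finite unitary groups*, Ann. Acad. Sci. Fenn. Ser. A I 313 (1962).
6. R. Gow, *Commutators in finite simple groups of Lie type*, Bull. London Math. Soc. 32 (2000), 311–315.
7. R. M. Guralnick, P. H. Tiep, *An extension of Gow's theorem*, arXiv:2404.05986.
8. I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
9. S. Karni, *Covering numbers of groups of small order and sporadic groups*, in: Products of Conjugacy Classes in Groups, Lecture Notes in Math. 1112, Springer, 1985, 52–196.
10. A. Lev, *Products of cyclic similarity classes in the groups $GL_n(F)$*, Linear Algebra Appl. 202 (1994), 235–266.
11. S. Yu. Orevkov, *Products of conjugacy classes in finite unitary groups $GU(3,q^2)$ and $SU(3,q^2)$*, Ann. Fac. Sci. Toulouse Math. (6) 22 (2013), 219–251; cited here from arXiv:1004.0500.
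12. J.-P. Serre, *A Course in Arithmetic*, Springer, 1973.
13. W. A. Simpson, J. S. Frame, *The character tables for $SL(3,q)$, $SU(3,q^2)$, $PSL(3,q)$, $PSU(3,q^2)$*, Canad. J. Math. 25 (1973), 486–494.
14. R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965), 49–80.
15. G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963), 1–62.
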